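\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the median eigenvalue bound for bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mohar and Tayfeh-Rezaie proved that the median eigenvalues of a connected bipartite graph of maximum degree $\Delta\geqslant3$ have absolute value at most $\sqrt{\Delta-2}$, the only exceptions being the incidence graphs of projective planes of order $\Delta-1$. Their argument rests on the classification of graphs with least eigenvalue greater than $-2$. We give a short proof that uses only elementary linear algebra. The classification is replaced by a determinant estimate for regular graphs and by a count around a single vertex for nonregular ones.

\vspace{5mm}
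\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C50.
\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. We write $A(G)$ for the adjacency matrix of a graph $G$ and $\deg_G(v)$ for the degree of a vertex $v$. For $D\subseteq V(G)$, the set $N_G[D]$ consists of the vertices of $D$ and all their neighbours. A \emph{hole} is an induced cycle of length at least four.

If $\lambda_1\geqslant\cdots\geqslant\lambda_n$ are the eigenvalues of $A(G)$, then the \emph{HL-index} of $G$ is
$$R(G)=\max\left\{|\lambda_{\lfloor(n+1)/2\rfloor}|,\,|\lambda_{\lceil(n+1)/2\rceil}|\right\}.$$
This parameter comes from the study of the HOMO-LUMO separation in chemistry \cite{FP,JFP}. The spectrum of a bipartite graph is symmetric about zero, so for such a graph
\begin{equation}\label{eq:R}
R(G)=\min_i|\lambda_i|.
\end{equation}

Mohar and Tayfeh-Rezaie \cite[Theorem 4]{MT} showed that a connected bipartite graph $G$ of maximum degree $\Delta\geqslant3$ either satisfies $R(G)\leqslant\sqrt{\Delta-2}$ or is the incidence graph of a projective plane of order $\Delta-1$. The case $\Delta=3$ is due to Mohar \cite{Mo}, and bounds for graphs that need not be bipartite have since been obtained in \cite{AJJ,AJZ,CWZ}. The proof in \cite{MT} depends on two results of Doob and Cvetkovi\'c \cite{DC} about connected graphs with least eigenvalue greater than $-2$; see \cite[Theorem 2.3.20 and Corollary 2.3.22]{CRS}. The first classifies these graphs into certain line graphs and $573$ exceptional graphs. The second, a corollary of the first, says that the regular ones are complete graphs and odd cycles. Guo and Zhang \cite{GZ} restated the theorem of \cite{MT} as a spectral gap result and proved an analogue for the normalized Laplacian, again using this corollary.

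In this note we prove the theorem of Mohar and Tayfeh-Rezaie without quoting either result. From \cite{MT} we keep the starting point, which is a positive definite integer matrix with diagonal entries at most $2$, and the passage to the graph of vertices at distance two. Following Cameron, Goethals, Seidel and Shult \cite{CGSS}, we regard this matrix as a Gram matrix. Two steps are different. For regular graphs, we show by Gram--Schmidt orthogonalization that a hole in the distance-two graph forces the determinant to be at most $4$, while the determinant is divisible by the common row sum. For nonregular graphs, we reach a contradiction within distance three of a vertex of small degree, so no global structure has to be determined.

\section{Graphs with least eigenvalue greater than $-2$}

The determinant of $A(H)+2I$ is a familiar invariant of these graphs; see, e.g., \cite{DH,CL}. The following inequality could be read off from the list of root lattices and their discriminants. What matters here is that it has a direct proof.

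\begin{theorem}\label{thm:det}
Let $H$ be a connected graph such that $M=A(H)+2I$ is positive definite. If $H$ has a hole, then $\det M\leqslant4$.
\end{theorem}

\begin{proof}
Order the vertices as $u_1,\ldots,u_m$ so that $u_1u_2\cdots u_\ell$ is a hole and every later vertex has an earlier neighbour. Identify the vertices with linearly independent vectors in $\mathbb{R}^m$ whose Gram matrix is $M$. Vectors with the same Gram matrix differ by an orthogonal transformation, so there are orthonormal vectors $e_1,\ldots,e_\ell$ with
$$u_1=e_1+e_2,\quad u_2=e_2+e_3,\quad\ldots,\quad u_\ell=e_\ell+e_1.$$
The determinant of this $\ell\times\ell$ system is $1-(-1)^\ell$. By independence, $\ell$ is odd and the determinant is $2$. Use Gram--Schmidt to extend $e_1,\ldots,e_\ell$ to an orthonormal basis such that $u_1,\ldots,u_i$ and $e_1,\ldots,e_i$ have the same span for every $i\geqslant\ell$. Put $t_i=\ip{u_i}{e_i}$. The matrix $T$ whose rows are the coordinates of $u_1,\ldots,u_m$ is block triangular and $M=TT^{\top}$, so
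$$\det M=4\prod_{i>\ell}t_i^2.$$

We show by induction that $t_i^2\leqslant1$ for all $i>\ell$. Write $u_i=x_1e_1+\cdots+x_{i-1}e_{i-1}+t_ie_i$. As $\ip{u_i}{u_i}=2$, it is enough to prove that $x_1^2+\cdots+x_{i-1}^2\geqslant1$. Let $u_j$ be the first neighbour of $u_i$, so that $j<i$.

If $j\leqslant\ell$, then $x_1+x_2,\ x_2+x_3,\ \ldots,\ x_\ell+x_1$ are integers, not all zero, and their alternating sum is $2x_1$. Hence $x_1,\ldots,x_\ell$ are either integers, not all zero, or are all halves of odd integers. Since $\ell\geqslant4$, the sum of their squares is at least $1$ in both cases.

If $j>\ell$, then $u_i$ is orthogonal to $u_1,\ldots,u_{j-1}$, and so $x_1=\cdots=x_{j-1}=0$. Thus $1=\ip{u_i}{u_j}=x_jt_j$, and the induction hypothesis gives $x_j^2\geqslant1$.
\end{proof}

This yields the part of the Doob--Cvetkovi\'c corollary that we need. The existence of the hole in the next proof is a special case of Dirac's theorem on chordal graphs \cite{Di}; we include the standard argument.

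\begin{theorem}[\cite{DC}]\label{thm:complete}
Let $H$ be a connected $k$-regular graph with $k\geqslant3$. If $M=A(H)+2I$ is positive definite, then $H$ is complete.
\end{theorem}

\begin{proof}
Every row of $M$ has sum $k+2$. Adding all other columns to the first shows that $k+2$ divides the positive integer $\det M$. Hence $\det M\geqslant5$, and $H$ has no hole by Theorem \ref{thm:det}.

Suppose that $H$ is not complete. Then we can choose a maximal nonempty set $D$ that induces a connected subgraph and satisfies $N_H[D]\neq V(H)$. Let $S=N_H[D]\setminus D$ and $X=V(H)\setminus N_H[D]$, and fix $u\in X$. The set $S$ is nonempty because $H$ is connected, and by the maximality of $D$ each vertex of $S$ is adjacent to all of $X$. If $S$ were a clique, then any $s\in S$ would be adjacent to all other vertices of $S\cup X$ and to a vertex of $D$. This would give $\deg_H(s)>\deg_H(u)$, since the neighbours of $u$ lie in $S\cup X$. So $S$ contains two nonadjacent vertices. A shortest path that joins them through $D$ forms a hole together with $u$, a contradiction.
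\end{proof}

\section{The HL-index of bipartite graphs}

Let $G$ be a connected bipartite graph of maximum degree $\Delta\geqslant3$, and suppose that $R(G)>\sqrt{\Delta-2}$. We call the vertices in one class of the bipartition \emph{points} and those in the other \emph{lines}, with adjacency as incidence. By (\ref{eq:R}), the matrix
$$E=A(G)^2-(\Delta-2)I$$
is positive definite. Identify the vertices of $G$ with linearly independent vectors whose Gram matrix is $E$. For $u\neq v$, the number of common neighbours of $u$ and $v$ is $\ip uv$, while $\ip uu=\deg_G(u)-\Delta+2$ is a positive integer not exceeding $2$. So every vertex $u$ has degree $\Delta$ or $\Delta-1$. In the second case $\ip uu=1$, and we say that $u$ is \emph{short}. As in \cite{MT}, the strict Cauchy--Schwarz inequality $\ip uv^2<\ip uu\ip vv$ gives two facts.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] Two distinct vertices have at most one common neighbour.
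\item[(ii)] Two distinct short vertices have no common neighbour.
\end{itemize}

The regular case now follows from Theorem \ref{thm:complete} by the reduction used in \cite{MT}.

\begin{theorem}\label{thm:regular}
If $G$ is a connected bipartite $\Delta$-regular graph with $\Delta\geqslant3$ and $R(G)>\sqrt{\Delta-2}$, then $G$ is the incidence graph of a projective plane of order $\Delta-1$.
\end{theorem}

\begin{proof}
Let $H$ be the graph on the points in which two points are adjacent when they lie on a common line. It is connected because $G$ is. By (i), it is regular of degree $\Delta(\Delta-1)\geqslant6$, and $A(H)+2I$ is a principal submatrix of $E$. Theorem \ref{thm:complete} shows that $H$ is complete. Hence any two points lie on exactly one line and, by symmetry, any two lines meet in exactly one point. As all degrees equal $\Delta\geqslant3$, the points and lines form a projective plane of order $\Delta-1$.
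\end{proof}

We turn to nonregular graphs. The vector $x$ below does the work of the two forbidden submatrices in the proof of \cite[Theorem 3]{MT}. Counting the lines through one point then takes the place of the classification.

\begin{theorem}\label{thm:nonregular}
If $G$ is a connected bipartite graph of maximum degree $\Delta\geqslant3$ that is not regular, then $R(G)\leqslant\sqrt{\Delta-2}$.
\end{theorem}

\begin{proof}
Assume that $R(G)>\sqrt{\Delta-2}$. There is a short vertex $v$, which we may take to be a point. It lies on two distinct lines $L$ and $L'$, and by (ii) we may assume that $L'$ is not short. Choose a point $a\neq v$ on $L$ and two distinct points $b,b'\neq v$ on $L'$. By (i), $a$ is not on $L'$, and by (ii), none of $a,b,b'$ is short.

The nonzero vector $x=a+b-2v$ satisfies
$$\ip xx=2+2+4+2\ip ab-4-4=2\ip ab.$$
Hence $a$ and $b$ lie on a line $K$, and $\ip xx=2$. The point $v$ is not on $K$, since otherwise (i) would give $L=K=L'$. For any point $c\neq a,b$ on $K$, the vectors $x$ and $c$ are independent, so
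$$2-2\ip vc=\ip xc<\sqrt{\ip xx\ip cc}\leqslant2.$$
Thus every point of $K$ is joined to $v$ by a line. These lines are distinct by (i), so $\deg_G(K)\leqslant\deg_G(v)$ and $K$ is short.

In the same way, $a$ and $b'$ lie on a short line $K'$. We have $K\neq K'$, because the only line through $b$ and $b'$ is $L'$, which misses $a$. So two distinct short lines meet in $a$, contrary to (ii).
\end{proof}

Together, the last two theorems give the result of Mohar and Tayfeh-Rezaie.

\begin{theorem}[\cite{MT}]\label{thm:main}
Let $G$ be a connected bipartite graph of maximum degree $\Delta\geqslant3$. If $G$ is the incidence graph of a projective plane of order $\Delta-1$, then $R(G)=\sqrt{\Delta-1}$. Otherwise, $R(G)\leqslant\sqrt{\Delta-2}$.
\end{theorem}

\begin{proof}
For the incidence graph of such a plane, $A(G)^2$ is the direct sum of two copies of $(\Delta-1)I+J$, where $J$ is the all-ones matrix. Its least eigenvalue is $\Delta-1$, and so $R(G)=\sqrt{\Delta-1}$ by (\ref{eq:R}). All other graphs are covered by Theorems \ref{thm:regular} and \ref{thm:nonregular}.
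\end{proof}

As noted in \cite{MT}, the value $\sqrt{\Delta-2}$ is attained by the incidence graphs of biplanes and, for $\Delta=3$, by the infinite family of Guo and Mohar \cite{GM}.

\end{document}
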